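# Exact Correlation Exponents at Arbitrary Couplings in the Mixed Valence Regime of the Generalized Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate long-time exponents in the bosonized $U=\infty$ Anderson model with additional density-density and exchange interactions. Kotliar and Si obtained them at three Toulouse points, each requiring an infinite exchange. We obtain them for arbitrary interactions, impurity level and nonzero hybridization, provided $J_\perp\ge0$. The exponent of a local operator carrying charge or spin is fixed by its quantum numbers and by the valences and moments of the coexisting ground states. The derivation is rigorous and uses neither a small fugacity nor an assumed fixed point. For antiferromagnetic exchange, either the ground state is unique and these exponents take their Fermi liquid values, or two nonmagnetic ground states coexist. The second case is the intermediate phase. There the spin and charge contributions to the exponents separate exactly, and the pairing susceptibility always diverges. The single particle Green function, however, keeps a $1/\tau$ tail. The vanishing quasiparticle residue found near the Toulouse point therefore does not survive at any nonzero hybridization.

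## I. Introduction

A mixed valence impurity fluctuates in both charge and spin. In the ordinary Anderson model the conduction electrons quench both, and the result is a Fermi liquid [1]. Si and Kotliar added density-density and exchange interactions and found three phases by a renormalization group analysis [2]. In one of them, the intermediate phase, the spin is quenched and the charge is not.

That analysis assumes small fugacities. It does not fix the exponents of the intermediate phase, and it cannot exclude further fixed points. Kotliar and Si therefore solved the bosonized model at three Toulouse points [3,4]. Near the third they found Fermi liquid spin correlations, an enhanced pairing correlation and an anomalous single particle exponent. All three points have infinite longitudinal exchange, and the anomalous exponents are those of lowest order in the hybridization.

Away from soluble points, exponents are usually inferred from Hopfield's rule, which relates them to displaced charges [5]. For interacting impurities this rule rests on physical arguments and numerical checks [6]. Rigorous work has concentrated on the order parameter and its fluctuations in the symmetric two-level problem [8–12].

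Here we derive the exponents of the three-level problem throughout its parameter space. We show that it has finitely many ground states $a$, and associate with each the vector
$$\mathbf m_a=(\lambda_c\langle n\rangle_a,\;2\lambda_s\langle S^z\rangle_a),$$
where $\lambda_{c,s}$ are given by the bare phase shifts in Eq. (4). Let the local operator $O^\dagger$ add charge $Q$ and spin $\Sigma$, and put $\mathbf q=(Q/2,\Sigma)$. In any mixture containing all the ground states,
$$
\langle O(\tau)O^\dagger(0)\rangle=\tau^{-2\Delta_{\mathbf q}+o(1)},\qquad
\Delta_{\mathbf q}=\min_{a,b}\,|\mathbf q-(\mathbf m_b-\mathbf m_a)|^2 . \tag{1}
$$
Equation (1) holds in all three phases and on their boundaries.

The difficulty lies in the upper bound. If the ground states could be mixed cheaply over long times, the operator would select a mixture that screens it, and the decay would be slower. Excluding this without a small parameter is the main step of the derivation.

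The paper is arranged as follows. Section II defines the model. Section III counts the ground states, and Sec. IV shows that they do not mix. Equation (1) is derived in Sec. V and applied in Sec. VI. Section VII compares the results with earlier work. Two appendixes prove the inequalities used in the text.

## II. The Generalized Anderson Model

The impurity has the configurations $|o\rangle$, $|\uparrow\rangle$ and $|\downarrow\rangle$. Its couplings to the conduction electrons are the hybridization $t$, the density-density interaction $V$, and the exchange $J_z$, $J_\perp$. A potential scattering $V_p$ is also allowed. The phase shifts are $\delta_\pm=\tan^{-1}[\pi\rho_o(V+V_p\pm J_z/4)]$ for an occupied impurity and $\delta_o=\tan^{-1}(\pi\rho_oV_p)$ for an empty one. We assume only $t\ne0$ and $J_\perp\ge0$.

### A. Bosonization

The canonical transformation of Sec. IV of Ref. [3] can be performed at any values of the couplings. After the Klein factors are absorbed into the impurity states and the squares are completed, the Hamiltonian is
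$$
H=H_{\rm imp}+\sum_{\nu=c,s}\int_0^\infty\! d\omega\,\omega\,[\hat b^\dagger_\nu(\omega)-x_\nu u(\omega)][\hat b_\nu(\omega)-x_\nu u(\omega)], \tag{2}
$$
$$
H_{\rm imp}=E_d\,n-\hat t\sum_\sigma(|\sigma\rangle\langle o|+{\rm H.c.})-\hat J\,(|\uparrow\rangle\langle\downarrow|+{\rm H.c.}). \tag{3}
$$
Here $u(\omega)^2=2e^{-\omega}/\omega$, with the cutoff time as our unit, and $\hat t\propto|t|$, $\hat J\propto J_\perp$. The bosons are displaced by $\mathbf x=(\lambda_cn,\,2\lambda_sS^z)$, where
$$
\lambda_c=\frac12\Big(1-\frac{\delta_++\delta_--2\delta_o}{\pi}\Big),\qquad
\lambda_s=\frac12\Big(1-\frac{\delta_+-\delta_-}{\pi}\Big). \tag{4}
$$
The Coulomb gas stiffnesses are $\epsilon_t=\lambda_c^2+\lambda_s^2$ and $\epsilon_j=4\lambda_s^2$. The three Toulouse points have $\lambda_s=0$ and $\lambda_c=0$, $1/\sqrt2$, $1$. All our results concern Eq. (2).

Up to Klein factors, which cancel in two-point functions, the local operators are
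$$O^\dagger=e^{i\sqrt2\,\mathbf q\cdot\boldsymbol\Phi}A .$$
The exponential displaces the bosons by $\mathbf q\,u(\omega)$, and $A$ acts on the impurity. We allow any nonzero $A$ with nonnegative entries. This includes:

- the electron $d_\sigma^\dagger$, with $A=|\sigma\rangle\langle o|$ and $\mathbf q=(\frac12,\frac\sigma2)$;
- the spin flip $S^+$, with $A=|\uparrow\rangle\langle\downarrow|$ and $\mathbf q=(0,1)$;
- the singlet pair $P^\dagger=\sum_\sigma\sigma d^\dagger_\sigma c^\dagger_{\bar\sigma}$, with $A=\sum_\sigma|\sigma\rangle\langle o|$ and $\mathbf q=(1,0)$.

### B. The Coulomb Gas Representation

Tracing out the bosons leaves a sum over impurity histories. Each history has the positive weight generated by $H_{\rm imp}$, which we call the free weight, multiplied by $e^{-\mathcal E[\mathbf x]}$. Here $\mathcal E[\mathbf x]=\mathcal E[\mathbf x,\mathbf x]$ and
$$
\mathcal E[\mathbf f,\mathbf g]=\frac12\iint K(\tau-\tau')\,[\mathbf f(\tau)-\mathbf f(\tau')]\cdot[\mathbf g(\tau)-\mathbf g(\tau')],\qquad K(\tau)=\frac1{(1+|\tau|)^2}. \tag{5}
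$$
At finite temperature $K$ is periodized.

Let $P_W^Y$ be the distribution of the history in an interval $W$, given the exterior history $Y$. A Gibbs measure is a measure with these conditional distributions. Since $K$ is integrable, we can use the following standard facts [13].

- Finite-volume measures have limit points, and these are Gibbs measures.
- Periodic Gibbs measures are exactly the periodic minimizers of the free energy density.
- Each periodic Gibbs measure is a mixture of ergodic ones.

(To obtain a lattice model, store at each integer time the configuration and one connecting path for each possible pair of end points.) We call the ergodic periodic Gibbs measures $\mu_a$ the *ground states*. The time average of $\mathbf x$ in $\mu_a$ is $\mathbf m_a$.

Because $\hat t>0$, all entries of $e^{-sH_{\rm imp}}$ are positive for $s>0$. Changing a history within a unit interval changes $\mathcal E$ by a bounded amount. Hence there is a $p>0$ such that each configuration occurs at a given time with probability at least $p$, whatever the history outside the surrounding unit interval.

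### C. Correlation Functions

In $C_O(\tau)=\langle O(\tau)O^\dagger(0)\rangle$ the displacement operators replace $\mathbf x$ by $\mathbf x-\mathbf h$, where $\mathbf h=\mathbf q\,1_{[0,\tau]}$. Fix the history outside unit intervals around $0$ and $\tau$. The free sums inside these intervals, with and without the insertions, are entries of $e^{-H_{\rm imp}/2}Ae^{-H_{\rm imp}/2}$, its transpose, and $e^{-H_{\rm imp}}$. All these entries are positive. Therefore, in any Gibbs measure $\mu$ and for $\tau\ge2$,
$$
c\,\mu(e_{\mathbf h})\le C_O(\tau)\le C\,\mu(e_{\mathbf h}),\qquad
e_{\mathbf g}\equiv e^{2\mathcal E[\mathbf x,\mathbf g]-\mathcal E[\mathbf g]} . \tag{6}
$$
Here and below, $c$ and $C$ denote positive constants independent of the time scales that are sent to infinity. Up to such constants, $C_O$ depends only on $\mathbf q$.

## III. The Coexisting Ground States

### A. Exchanging Two Histories

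Take two independent histories $X$, $X'$ and put $\mathbf z=\mathbf x-\mathbf x'$. If they agree at both ends of an interval $I$, we may exchange their portions in $I$. This preserves the product of the free weights and multiplies the total weight by $e^{-\Lambda_I}$, where
$$
\Lambda_I=2\int_Id\tau\int_{I^c}d\tau'\,K(\tau-\tau')\,\mathbf z(\tau)\cdot\mathbf z(\tau'). \tag{7}
$$

Let $X$ and $X'$ be drawn from $\mu_a$ and $\mu_b$, and put $\mathbf w=\mathbf m_b-\mathbf m_a$. Long averages of $\mathbf z+\mathbf w$ vanish in mean. The monotone weights in Eq. (7) are superpositions of such averages. For $|I|=L$ we thus have, in probability,
$$
\Lambda_I=4w^2\ln L+o(\ln L). \tag{8}
$$

When both histories resemble the same ground state, the exchange can be made at a bounded cost. To state this, divide time into cells of length $\ell_0$. For a union of cells $I$, let $D_a(I)$ be the mean over its cells of $|\bar{\mathbf x}_{\rm cell}-\mathbf m_a|$, where the bar denotes a time average.

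Appendix B proves that there is an $\eta_0>0$, depending only on $H$, with the following property. Fix $\eta\le\eta_0$. Fix $\ell_0$, a multiple of the period of $\mu_a$, so large that $\mu_a(D_a({\rm cell}))\le\eta/24$. Let $W$ be a row of a fixed number of blocks, each a union of cells of total length $\ell$. Let $I_1,I_2,I_3$ be blocks of $W$ in this order, and let $I_0$ be the block preceding $W$. Then, for all large $\ell$, every exterior $Y$, and every event $E$ determined by the history in $I_2$,
$$
P_W^Y\big[D_a(I_1)\le2\eta,\;E,\;D_a(I_3)\le2\eta\big]\le C\,\mu_a\big[E,\;D_a(I_0)\le\eta/2\big]. \tag{9}
$$

### B. Number and Separation of the Ground States

Suppose that $\mu_a\ne\mu_b$ are ergodic for the same period and that $|\mathbf m_a-\mathbf m_b|\le\eta_0$. The ergodic theorem provides events $E$ whose probabilities tend to one in $\mu_b$ and to zero in $\mu_a$. For large $\ell_0$, Markov's inequality shows that $D_a(I_1),D_a(I_3)\le2\eta_0$ with $\mu_b$-probability at least $1/2$. This contradicts Eq. (9).

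It follows that a ground state equals each of its translates, since they have the same mean. It also follows that there are only finitely many ground states, $\mu_1,\dots,\mu_M$, each ergodic for every period.

Their separation obeys a sharp bound. Let $a\ne b$, and consider the intervals $I$ with integer ends in $[-2L,-L]$ and $[L,2L]$. For a given history, let $\hat I$ be the first such interval that maximizes
$$\int_I\mathbf w\cdot\big[\mathbf x-\tfrac12(\mathbf m_a+\mathbf m_b)\big].$$
Let $\pi_a$ be the $\mu_a$-probability that the average of $\mathbf x$ over $[-L,L]$ is closer to $\mathbf m_b$ than to $\mathbf m_a$. Let $p_I$ be the $\mu_a$-probability that this happens and that the ends of $\hat I$ lie within $\ln L$ of those of $I$. Define $\pi_b$ and $p_I'$ by interchanging $a$ and $b$.

The two histories agree at both ends of $I$ with probability at least $p^2$. After the exchange, the integrand for the first history has mean $w^2/2$ inside $I$ and $-w^2/2$ outside. By the ergodic theorem, the event defining $p_I$ then occurs except with vanishing probability. The same holds for the second history and $p_I'$. Equation (8) gives $p_Ip'_I\ge L^{-4w^2-o(1)}$, uniformly in $I$.

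On the other hand, $\sum_Ip_I\le C\pi_a\ln^2L$, and likewise for $p'_I$. There are at least $L^2$ intervals, so the Cauchy–Schwarz inequality gives
$$
\sqrt{\pi_a\pi_b}\ge L^{2-2w^2-o(1)} . \tag{10}
$$
Since probabilities cannot exceed one,
$$
|\mathbf m_a-\mathbf m_b|\ge1\qquad(a\ne b). \tag{11}
$$

## IV. Absence of Mixing at Long Times

### A. The Chessboard Norm

Let $F$ be an event in an interval $W$ of integer length $\ell$. Tile the thermal circle with alternately reflected copies of $F$, and raise the probability that all of them occur to the power $\ell/\beta$. The upper limit along $\beta=j!$, $j\to\infty$, is the chessboard norm $\|F\|$ [14]. Appendix A establishes the following properties.

1. The norm is monotone and subadditive. For events in disjoint subintervals, $\|\bigcap F_i\|\le\prod\|F_i\|$.
2. If $\theta F$ is the reflection of $F$ in an end of $W$, then $\|F\|^2=\|F\cap\theta F\|$.
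3. $\|F\|\le\sup_YP_W^Y(F)$.

It also shows that, for events in disjoint intervals and for bounded, piecewise continuous $\mathbf g$ of compact support,
$$
\mu_a\Big(\bigcap F_i\Big)\le\prod\|F_i\|,\qquad \mu_a(e_{\mathbf g})\le1 . \tag{12}
$$

Call an interval $W$ of length $r$ *$\varepsilon$-pure*, with label $a$, if $|\int_J(\mathbf x-\mathbf m_a)|\le\varepsilon r$ for every subinterval $J$. We shall show that, for each $\varepsilon>0$,
$$
\|W\text{ is not }\varepsilon\text{-pure}\|\to0\qquad(r=2^j\to\infty). \tag{13}
$$

### B. The Weight of a Wall

Take $\eta=\min(\eta_0,\varepsilon/2)$, and let $\ell_0$ be a power of two for which Eq. (9) holds for every $a$. Divide $W$ into $n_k=r/\ell_k$ blocks of level $k$, each of length $\ell_k=2^k\ell_0$. For a given $a$, call a block *clean* if $D_a\le\eta$ and *dirty* otherwise. A *wall* is a boundary between a clean block and a dirty one.

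For adjacent blocks $I,I'$ of level $k$, put $\gamma_k=\sum_a\mu_a\big([D_a(I)-D_a(I')]^2\big)$. Translation invariance gives
$$
\gamma_k=4\sum_a\Big[\mu_a\big(D_a(I)^2\big)-\mu_a\big(D_a(I\cup I')^2\big)\Big]. \tag{14}
$$
The sum over $k$ telescopes, so $\sum_k\gamma_k<\infty$.

Now take $E=\{D_a(I_2)>\eta\}$ in Eq. (9). The event on the right requires $D_a(I_2)-D_a(I_0)>\eta/2$. The two blocks are a bounded number of blocks apart, so Chebyshev's inequality bounds the right side by $C\gamma_k$. By property 3, the event on the left has norm at most $C\gamma_k$.

Next let $F$ be the event that one block has $D_a\le2\eta$ while another, a bounded number of blocks away, has $D_a>\eta$. Reflection in the far end of the second block produces an event of the kind just bounded. Property 2 gives $\|F\|\le C\sqrt{\gamma_k}$. In particular, this bounds the norm of a single wall.

Call four consecutive blocks a *defect* if they contain two walls. A defect shows one of two patterns.

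- For the pattern clean–dirty–clean, the norm is at most $C\gamma_k$.
- For dirty–clean–dirty, split the blocks into halves. Both halves of the clean block have $D_a\le2\eta$, and each dirty block has a dirty half. We obtain two events of type $F$ in disjoint intervals, so the norm is at most $C\gamma_{k-1}$.

For large $k$, a defect at a given place therefore has norm at most $\gamma_k'=C(\gamma_k+\gamma_{k-1})$. This sequence is summable.

### C. Counting the Walls

Let $N_k$ be the number of walls at level $k$, and $m_k$ the largest number of disjoint defects. At most $9m_k$ walls lie within two blocks of another wall. At most four lie within two blocks of an end of $W$.

Every remaining wall has three clean blocks on one side and three dirty blocks on the other. Two clean blocks make a clean parent, and two dirty blocks make a dirty one. Such a wall therefore produces a wall of level $k+1$ within a distance $\ell_k$, and different walls produce different ones. Hence
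$$
N_k\le N_{k+1}+9m_k+4 . \tag{15}
$$

Let $U_k$ be the total length of the clean blocks of level $k$. A clean block with a dirty parent has a dirty sibling, so $U_k-U_{k+1}\le\ell_kN_k$. Fix a large level $k_0$ and a large power of two $R$, and define $k_1$ by $n_{k_1}=R$. If no block of level $k_1$ is clean, then $U_{k_1}=N_{k_1}=0$, and Eq. (15) gives
$$
\frac{U_{k_0}}r\le2\sum_{k_0\le k<k_1}\frac{9m_k+4}{n_k}. \tag{16}
$$
Put $y_k=2e\gamma'_k+n_k^{-1/2}$. If $m_k\le y_kn_k$ for all these $k$, the right side is at most $36e\sum_{k\ge k_0}\gamma_k'+CR^{-1/2}$. For large $k_0$ and $R$ this is less than $1/(2M)$.

Consider now the following three events:

(i) for some $a$ there is a wall at level $k_1$;

(ii) for some $a$ and some $k_0\le k<k_1$, we have $m_k>y_kn_k$;

(iii) fewer than half of the blocks of level $k_0$ are clean for some $a$.

If none occurs, some $a$ has $U_{k_0}\ge r/(2M)$. By Eq. (16) it has a clean block at level $k_1$, and then all $R$ blocks are clean. Thus $W$ is pure with tolerance $\eta+C/R\le\varepsilon$.

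It remains to bound the three norms as $r\to\infty$. The norm of (i) is at most $CR\sqrt{\gamma_{k_1}}$, which tends to zero.

For (ii), put $m=\lceil y_kn_k\rceil\ge\sqrt{n_k}$. By property 1, each level contributes at most
$$\binom{n_k}{m}(\gamma'_k)^m\le(e\gamma'_k/y_k)^m\le2^{-\sqrt{n_k}} .$$
The last bound is summable over $n_k=2R,4R,\dots$, and the middle expression tends to zero at fixed $n_k$. The sum therefore tends to zero.

For (iii), average $P_W^Y$ over shifts by $\ell_{k_0}$. Every limit point is a periodic Gibbs measure, hence a mixture of the $\mu_a$. Property 3 and Markov's inequality bound the upper limit of the norm by
$$2\max_a\mu_a[D_a(I)>\eta],\qquad |I|=\ell_{k_0}.$$
By ergodicity this vanishes as $k_0\to\infty$. This completes the derivation of Eq. (13).

## V. Correlation Exponents at Arbitrary Couplings

We first evaluate $\mathcal E$ on simple profiles. We have
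$$\mathcal E[f,g]=\int ds\,f(s)\int ds'\,K(s-s')[g(s)-g(s')].$$
For a unit step $g$, the inner integral is ${\rm sgn}(s)/(1+|s|)$. Let $\vartheta_\ell$ be the linear ramp from $0$ at $-\ell$ to $1$ at $\ell$. It is an average of steps, and its inner integral differs from $s^{-1}1_{|s|>\ell}$ by a function whose $L^1$ norm is bounded uniformly in $\ell\ge1$. Hence
$$
\mathcal E[f,\vartheta_\ell-\vartheta_{\ell'}]=\int_\ell^{\ell'}\frac{f(r)-f(-r)}r\,dr+O(\sup|f|). \tag{17}
$$

Let $N$ be the largest integer with $2^N\le\tau/8$. An index $i$ will denote one end of $[0,\tau]$ together with a scale $0\le k\le N$. Write $\mathbf x_{\rm in}(r)$ and $\mathbf x_{\rm out}(r)$ for the values at distance $r$ from that end, inside and outside the interval. The formula for a step, with $\mathcal E[\mathbf h]=2q^2\ln(1+\tau)$, gives
$$
\ln e_{\mathbf h}=\sum_i\big(2\mathbf q\cdot\mathbf s_i-q^2\ln2\big)+O(1),\qquad
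\mathbf s_i=\int_{2^k}^{2^{k+1}}[\mathbf x_{\rm in}(r)-\mathbf x_{\rm out}(r)]\frac{dr}r . \tag{18}
$$

### A. The Upper Bound

Fix a small $\varepsilon$. Attach to each $i$ two windows, one inside and one outside, covering the distances from $2^k$ to $3\cdot2^k$. Windows whose values of $k$ have the same parity are disjoint.

By Eqs. (12) and (13), the probability that more than $\varepsilon N$ windows with $k\ge\sqrt N$ are impure is at most $C^N\zeta_N^{\varepsilon N/2}$, where $\zeta_N\to0$. This is smaller than every power of $\tau$. Since $e_{\mathbf h}\le\tau^C$, we may discard these histories.

For each remaining history, record which windows are impure and the labels of the others. Windows with $k<\sqrt N$ are counted as impure. Pure windows at consecutive scales overlap, so by Eq. (11) they carry the same label. The number of possible records is thus at most $\tau^{\chi(\varepsilon)}$, where $\chi(\varepsilon)\to0$ as $\varepsilon\to0$.

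Fix one record. Put $\mathbf w_i=\mathbf m_b-\mathbf m_a$ if the inside and outside windows have labels $b$ and $a$, and put $\mathbf w_i=0$ if either is impure. Then $\mathbf s_i=\mathbf w_i\ln2+O(\varepsilon)$ for all but $O(\varepsilon N)$ indices. Moreover, $\mathbf w_i$ changes only $O(\varepsilon N)$ times as $k$ varies. Define
$$\mathbf g=\sum_i\mathbf w_i\,(\vartheta_{2^k}-\vartheta_{2^{k+1}}),$$
with each ramp centered on its end and rising toward the inside. This function is bounded uniformly in $N$.

On a run of scales from $\ell$ to $\ell'$ with constant $\mathbf w_i$, the sum telescopes, and $\mathbf g_{\rm in}(r)-\mathbf g_{\rm out}(r)=\mathbf w_i+O(r/\ell')$. Apply Eq. (17) once for each run, first with $\mathbf x$ and then with $\mathbf g$ in place of $f$. Both $\mathcal E[\mathbf x,\mathbf g]$ and $\mathcal E[\mathbf g]$ equal $\ln2\sum_iw_i^2+O(\varepsilon N)$. Comparison with Eq. (18) shows that every history with this record satisfies
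$$
e_{\mathbf h}\le e_{\mathbf g}\exp\Big[-\ln2\sum_i|\mathbf q-\mathbf w_i|^2+O(\varepsilon N)\Big]\le\tau^{-2\Delta_{\mathbf q}+O(\varepsilon)}\,e_{\mathbf g}.
$$
We now use $\mu_a(e_{\mathbf g})\le1$, sum over the records, and let $\varepsilon\to0$. For every ground state,
$$
\mu_a(e_{\mathbf h})\le\tau^{-2\Delta_{\mathbf q}+o(1)} . \tag{19}
$$

### B. The Lower Bound

Let $a,b$ attain the minimum in Eq. (1), and put $\mathbf w=\mathbf m_b-\mathbf m_a$. Write $\mu_a(e_{\mathbf h})\,\mu_b(e_{-\mathbf h})$ as an average over two independent histories. Keep only those that agree at $0$ and $\tau$, an event of probability at least $p^2$, and change variables by exchanging their portions in $[0,\tau]$.

By Eq. (18) and the ergodic theorem, each of the two factors $e_{\pm\mathbf h}$ becomes $\tau^{4\mathbf q\cdot\mathbf w-2q^2+o(1)}$ in probability. By Eq. (8), the exchange supplies a factor $\tau^{-4w^2+o(1)}$. Therefore
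$$
\mu_a(e_{\mathbf h})\,\mu_b(e_{-\mathbf h})\ge\tau^{-4|\mathbf q-\mathbf w|^2-o(1)} . \tag{20}
$$
Since $\Delta_{-\mathbf q}=\Delta_{\mathbf q}$, Eq. (19) bounds the second factor from above. It follows that $\mu_a(e_{\mathbf h})\ge\tau^{-2\Delta_{\mathbf q}-o(1)}$. Together with Eqs. (6) and (19), this proves Eq. (1).

One further bound holds without the $o(1)$. Translation invariance gives $\mu_a(\mathcal E[\mathbf x,\mathbf h])=0$. By Jensen's inequality, in every ground state,
$$
C_O(\tau)\ge c\,\tau^{-2q^2}. \tag{21}
$$

## VI. The Mixed Valence Phases

Consider first an antiferromagnetic exchange, $J_z\ge0$, so that $0\le\lambda_s\le1/2$. A ground state and its spin-reversed image are separated by $4\lambda_s|\langle S^z\rangle|<1$. By Eq. (11) they coincide, so every ground state is nonmagnetic.

The phase shifts lie in $[-\pi/2,\pi/2]$, which gives $-1/2\le\lambda_c\le3/2$. Equation (11) then permits at most two ground states.

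### A. The Strong Coupling Phase

If the ground state is unique, $\Delta_{\mathbf q}=q^2$. The Green function has exponent $1$, and the transverse spin and pairing functions have exponent $2$. These are the Fermi liquid values.

Two ground states must differ in valence by some $\Delta n<1$, so they require $\lambda_c>1$. The Fermi liquid exponents therefore hold for all $t\ne0$, $J_\perp\ge0$ and $E_d$ in the region
$$\epsilon_j\le1,\qquad \epsilon_t-\epsilon_j/4\le1 .$$
This region contains the first two Toulouse points, and the third lies on its edge.

### B. The Intermediate Phase

If there are two ground states, $\langle n\rangle$ jumps by $\Delta n$ as $E_d$ is varied. Put $w=\lambda_c\Delta n$, so that $1\le w<3/2$. Equation (1) becomes
$$
2\Delta_{\mathbf q}=2\Sigma^2+\tfrac12\min\{Q^2,\,(|Q|-2w)^2\}. \tag{22}
$$
The spin part is that of free electrons, and only the charge part depends on the interactions. Spin and charge thus separate exactly in the exponents, at finite exchange and for any hybridization. In particular,
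$$
\begin{aligned}
\langle S^-(\tau)S^+(0)\rangle&=\tau^{-2+o(1)},\\
\langle d_\sigma(\tau)d_\sigma^\dagger(0)\rangle&=\tau^{-1+o(1)},\\
\langle P(\tau)P^\dagger(0)\rangle&=\tau^{-2(w-1)^2+o(1)} .
\end{aligned} \tag{23}
$$
The pairing exponent is less than $1/2$. The pairing susceptibility therefore diverges everywhere in the intermediate phase.

The valence fluctuations are also anomalous. By Eq. (10), the variances of the average of $n$ over a time $L$ in the two ground states add up to at least $L^{-2(w^2-1)-o(1)}$. The connected charge susceptibility of their mixture thus diverges for $w^2<3/2$.

We now compare with Ref. [3], in whose notation $\lambda_c=1-\kappa_c/(\sqrt2\pi)$. To lowest order in the hybridization, $w=\lambda_c$. Our pairing exponent then becomes $\kappa_c^2/\pi^2$, twice the value printed there.

The single particle exponent of Ref. [3] is $\frac12+\frac12(2w-1)^2$. This is the term of Eq. (1) in which the added electron switches the ground state. The electron can also enter the conduction band and leave the ground state unchanged. That process has exponent $1$, and by Eq. (21) its amplitude is nonzero for every $t\ne0$. It dominates whenever $w>1$. The impurity spectral density therefore cannot vanish at the Fermi level.

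### C. Ferromagnetic Exchange

Equation (1) applies equally for $J_z<0$, including the weak coupling phase. An example is the fourth point of Ref. [3], whose effective Hamiltonian was left unsolved. It has $\lambda_c=0$ and $\lambda_s=1/\sqrt2$.

There Eq. (11) allows either a unique ground state, with Fermi liquid exponents, or a single doublet with $w=2\sqrt2\,|\langle S^z\rangle|\ge1$. For the doublet, the transverse spin exponent is $2(w-1)^2$ and the single particle exponent is $1$.

## VII. Concluding Remarks

### A. Related Works

Equation (1) has the form of Hopfield's rule [5,6], applied to every pair of ground states. What is new is its derivation for the interacting model at arbitrary couplings, including coexistence. For a spinless level, Goldstein and Berkovits found that the density of states often follows that of the lead [7]. Equation (21) is a rigorous statement in the same direction.

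For symmetric two-level models, Eq. (11) is the inequality of Thouless and of Aizenman, Chayes, Chayes and Newman [8,10]. Bounds like Eq. (10) go back to Imbrie and Newman [9]. Bhattacharya recently proved equality in Eq. (11) at the critical point of the Ising and spin-boson models [12]. His proof contains a rigidity statement related to Eq. (13), but it relies on spin-flip symmetry and ferromagnetic correlation inequalities. No symmetry relates the two valences here.

Our tools are borrowed from statistical mechanics. They are Gaussian domination and chessboard estimates [14], two-replica cluster moves [15], the second-moment method for random coverings [16], and entropy-energy comparisons [17].

### B. Range of Validity

The valence jump enters Eq. (22) as a thermodynamic quantity. We have shown that it requires $\lambda_c>1$, but we have not computed it or located its onset. For $\lambda_s=0$, the charge history is that of a continuum inverse-square Ising model. That model is ordered for $\lambda_c>1$ and small $\hat t$, at the symmetric value of $E_d$ [11]. For finite $J_z$ the occurrence of a jump is the prediction of Ref. [2]. Equation (1) does not depend on that prediction.

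For neutral operators, Eq. (1) describes only the nondecaying part of the correlation function. We have not determined the connected density or longitudinal spin functions, apart from the bound in Sec. VI B. Logarithmic corrections are also not resolved.

Screening channels merely add components to $\mathbf x$, and Eq. (1) remains valid. The condition $J_\perp\ge0$ is essential to our method. It is the sign on which Ref. [3] and Refs. [18] differ.

### C. Summary

The exponents of charge- and spin-carrying operators in the bosonized generalized Anderson model are given by Eq. (1), without tuning to a soluble point. For antiferromagnetic exchange, only the strong coupling and intermediate sets of exponents can occur. In the intermediate phase, the Fermi liquid spin exponent and the enhanced pairing found by Kotliar and Si persist at all couplings. The leading single particle exponent is that of a Fermi liquid.

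## Appendix A: Chessboard Inequalities

Begin with finitely many boson modes. Let $T_F$ be the part of $e^{-\ell H}$ contributed by the histories in $F$. Reflection replaces $T_F$ by its adjoint, so the probability of the tiled event is ${\rm Tr}(T_F^\dagger T_F)^{\beta/2\ell}/Z$. Its power $\ell/\beta$ is the Schatten norm of $T_F$ of index $\beta/\ell$, divided by $Z^{\ell/\beta}$.

Monotonicity and property 2 follow from the definition. The triangle and Hölder inequalities for Schatten norms give the rest of property 1. Hölder's inequality also gives the first part of Eq. (12) in the thermal measure, with the norms taken at that $\beta$.

For a step function $\mathbf g$, the thermal average of $e_{\mathbf g}$ is $Z^{-1}{\rm Tr}\prod_je^{-s_jH_j}$, with $\sum_js_j=\beta$. Each $H_j$ is $H$ with $\mathbf x$ shifted by a constant, and is unitarily equivalent to $H$. Hölder's inequality bounds the average by one. General $\mathbf g$ follow by uniform approximation.

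These inequalities involve only averages over histories, so they survive the limit of a continuous bath. Property 3 follows by conditioning on the exterior of one tile at a time. The periodization of $K$ changes each conditional probability by a factor tending to one.

It remains to transfer Eq. (12) to each $\mu_a$. Tile the circle with blocks of length $\ell$, and multiply the weight of each block by $e^{-\kappa\phi}$, where $\phi=|\bar{\mathbf x}_{\rm block}-\mathbf m_a|$. Let $Z_\kappa$ be the new partition function. Let $W$ be a union of blocks containing the events or the support of $\mathbf g$.

In the numerator of an average, drop the factors $e^{-\kappa\phi}\le1$ inside $W$ and apply Hölder's inequality again. The bounds hold with an extra factor $(Z/Z_\kappa)^{|W|/\beta}\le e^{C\kappa|W|}$. Letting $\beta\to\infty$ and then $\kappa\to0$, we obtain a periodic Gibbs measure $\mu=\sum_b\alpha_b\mu_b$ that satisfies Eq. (12).

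For each $\kappa>0$, the limiting measure minimizes the perturbed free energy, while $\mu_a$ minimizes the unperturbed one. Hence $\mu(\phi)\le\mu_a(\phi)$. By Jensen's inequality,
$$\sum_b\alpha_b|\mathbf m_b-\mathbf m_a|\le\mu_a(\phi).$$
The right side vanishes as $\ell\to\infty$. Thus $\alpha_a\to1$, and $\mu_a$ satisfies Eq. (12).

## Appendix B: Exchange at Bounded Cost

We prove Eq. (9). Draw $X$ from $P_W^Y$ and, independently, $X'$ from $\mu_a$. For cells $i<j$, at least one of them in $W$, put
$$J_{ij}=\int_i\int_jK(\tau-\tau')\,\mathbf z(\tau)\cdot\mathbf z(\tau').$$
The joint weight is $\exp\sum J_{ij}$ times factors that are invariant under exchanges of whole cells.

Given the histories, open each bond $(i,j)$ independently with probability $1-e^{-2\max(J_{ij},0)}$. We call $2\max(J_{ij},0)$ its intensity. A closed bond has total weight $e^{-|J_{ij}|}$, which is even in $J_{ij}$. Hence the joint weight of histories and bonds is unchanged by an exchange on $[s,s']$, provided that:

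- the histories agree at the cell boundaries $s$ and $s'$;
- no open bond joins $[s,s']$ to its complement.

Choose the first such pair with $s\in I_1$ and $s'\in I_3$, if one exists, and perform the exchange. The choice depends only on the bonds and the agreement points, which the exchange leaves unchanged. The operation is therefore a measure-preserving involution. It transfers the event $E$ from $X$ to $X'$ and does not affect $I_0$.

It suffices to show the following. For every $X$ with $D_a(I_1),D_a(I_3)\le2\eta$, there is a probability at least $c$ that such a pair exists and that $X'$ has $D_a(I_0)\le\eta/2$.

Let $n=\ell/\ell_0$. By Markov's inequality, $X'$ has $D_a\le\eta/2$ on all of $I_0$, $I_1$ and $I_3$ with probability at least $3/4$. The agreements at successive cell boundaries dominate independent trials with success probability $p$. With probability tending to one, the middle halves of $I_1$ and $I_3$ therefore each contain at least $pn/4$ agreement points. Fix an $X'$ with all these properties.

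Put $\rho_i=|\bar{\mathbf z}_i|$, and let $\rho_{\max}\ge1$ be an upper bound on $|\mathbf z|$. Approximating $K$ by a constant on each pair of cells gives
$$|J_{ij}|\le\frac{\rho_i\rho_j}{(i-j)^2}+\frac{C(\ell_0)}{|i-j|^3}.$$
Call a bond long if it spans at least $n/8$ cells, and short otherwise. The long bonds have bounded total intensity, so all are closed with probability at least $c$. The short bonds crossing the middle halves of $I_1$ and $I_3$ form disjoint sets. We therefore need only find, with probability at least $c$, an agreement point in the middle half of $I_1$ that no open short bond crosses.

Set
$$\rho_*=\frac{\ln2}{8\rho_{\max}},\qquad \eta_0=\frac{p\rho_*}{24}.$$
The mean of $\rho$ over $I_1$ is at most $3\eta$. Discard a point $s$ if some run of cells in $I_1$ starting at $s$ has mean $\rho$ above $\rho_*$. The discarded points can be covered by disjoint runs of this kind, so they number at most $3\eta n/\rho_*\le pn/8$. A set $G$ of at least $pn/8$ agreement points remains in the middle half.

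For $s\in G$, consider the short bonds crossing $s$ with lengths in $[u,2u)$. The first term in the bound on $J_{ij}$ contributes an intensity of at most
$$2\,\frac{\rho_{\max}\,u}{u^2}\,(2u\rho_*)=\tfrac12\ln2 .$$
The second term contributes a constant when summed over all lengths. Measure positions in cells. The short bonds crossing both $s$ and $s'$ in $G$ then have total intensity at most
$$\tfrac12\ln\frac n{1+|s-s'|}+C .$$

Let $\mathcal N$ count the points of $G$ crossed by no open short bond, each weighted by the inverse of its probability of being uncrossed. Then
$$\langle\mathcal N\rangle=|G|\ge\frac{pn}8,\qquad
\langle\mathcal N^2\rangle\le C\sum_{s,s'\in G}\Big(\frac n{1+|s-s'|}\Big)^{1/2}\le Cn^2 .$$
The probability that $\mathcal N>0$ is at least $\langle\mathcal N\rangle^2/\langle\mathcal N^2\rangle\ge c$. This proves Eq. (9).
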